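# Finite-time loss of continuity for the no-slip thin-film equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that solutions to the thin-film equation $u_t+\operatorname{div}(u^3\nabla\Delta u)=0$ can become discontinuous in finite time, in two as well as in three space dimensions. The initial datum is of class $C^\infty$ and vanishes at a single point. The solution dissipates energy and is a limit of entropy solutions with strictly positive data. With Hölder continuous data, the result extends to all mobility exponents $n>3$ in two dimensions and to $3<n<6$ in three dimensions. Hence the recent Hölder regularity theory for planar films with $n<3$ has no counterpart for $n\ge3$, not even at the level of continuity. The discontinuity forms when a dry spot closes. The proof combines local entropy estimates with a slope estimate, and uses Brouwer's theorem to prescribe how long the spot stays at each scale.

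## 1. Introduction

We study the regularity of nonnegative solutions to the thin-film equation

$$u_t+\operatorname{div}(u^n\nabla\Delta u)=0\quad\text{in }\Omega\times(0,\infty),\tag{1.1}$$

where $\Omega\subset\mathbb R^d$ is the unit ball, with vanishing normal derivative and vanishing flux on $\partial\Omega$. For $d=2$, the function $u$ is the height of a viscous film driven by surface tension. The exponent $n=3$ corresponds to the no-slip condition at the substrate, and $n<3$ to various slip laws.

Formally, solutions satisfy the energy identity

$$\frac12\int_\Omega|\nabla u(t)|^2+\int_0^t\!\!\int_\Omega u^n|\nabla\Delta u|^2=\frac12\int_\Omega|\nabla u_0|^2\tag{1.2}$$

and the entropy identity

$$\int_\Omega G(u(t))+\int_0^t\!\!\int_\Omega(\Delta u)^2=\int_\Omega G(u_0),\qquad G(s)=\frac{s^{2-n}}{(n-1)(n-2)}\quad(n>2).\tag{1.3}$$

In one space dimension, (1.2) gives Hölder continuity for every $n$, as Bernis and Friedman showed in [BF]. In two and three dimensions, weak solutions were constructed in [EG, G1, DGG, G2], but neither identity controls a modulus of continuity. Whether these solutions are continuous remained open for more than two decades.

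Recently, Cornalba, Fischer and Maringová-Kokavcová [CFM] proved Hölder continuity for $d=2$ and a range of exponents below $3$. Giacomelli, Grün and Utley [GGU] extended this range to $\frac12<n<3$. These results rest on multi-dimensional versions of the integral inequalities of Bernis [B], which are not available for $n\ge3$. They leave open the no-slip case and the case $d=3$.

The present paper gives a negative answer in the no-slip case, both for $d=2$ and for $d=3$. To our knowledge, it provides the first example of a discontinuity forming in (1.1) from smooth data.

The mechanism is as follows. When the dissipation in (1.2) is small, the film around a dry spot of radius $R$ is close to the harmonic function that vanishes at $|x|=R$. For $n\ge3$, the edge of the spot can be slowed down at will by thinning the film ahead of it. This is the no-slip paradox of Huh and Scriven [HS]; see [GO, DM] for the related logarithmic spreading laws. Suppose that the spot shrinks slowly enough for the film to stay nearly harmonic, but fast enough to vanish in finite time. Then heights close to zero and heights of order one meet at one point.

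The closest earlier work on the slowing down is that of Knüpfer, Roodenburg and Velázquez [KRV]. They proved that one-dimensional limits of positive solutions have constant support for $n\ge3$; the case $n\ge4$ is due to [BBD]. In Lemma 5.4 we use their idea of following mass labels over many scales. Since we need a radial statement which is uniform in several parameters, we give a separate proof. The regularization of the mobility goes back to [BF], and localized entropy estimates in several dimensions to [BDGG].

The paper is organized as follows. Section 2 introduces the solution concept and a family of initial data containing thin annular barriers. Section 3 states the results. Section 4 provides positive approximate solutions and their entropy estimates. In Section 5 we show that a dry spot passes quickly through a range of radii without a barrier, and that a sufficiently thin barrier stops it. In Section 6 we choose the barriers between these two extremes and pass to the limit.

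**Notation.** We write $r=|x|$ and identify radial functions with their profiles, so that $\Delta v=v_{rr}+\frac{d-1}{r}v_r$. We set

$$\Gamma(r)=\int_r^1s^{1-d}\,ds,\qquad \|v\|^2=\int v^2r^{d-1}\,dr .$$

Unless stated otherwise, positive constants $c,C$ depend only on $d$ and $n$.

## 2. Preliminaries

Throughout the paper we assume:

**(H1)** Either $d=2$ and $n\ge3$, or $d=3$ and $3\le n<6$.

**Definition 2.1.** Let $u_0\in H^1(\Omega)\cap C(\overline\Omega)$ be radial and positive for $x\neq0$. A radial function $u\ge0$ is a *weak solution* with datum $u_0$ if the following holds.

1. We have $u\in L^\infty(0,\infty;H^1(\Omega))$. Moreover, $u$ is continuous on $(\overline\Omega\setminus\{0\})\times[0,\infty)$ and equals $u_0$ at $t=0$.
2. For all $r,T>0$ we have $u\in L^2(0,T;H^2(\Omega\cap\{|x|>r\}))$, and $u_r(1,t)=0$ for almost all $t$.
3. On $P=\{(x,t)\in\Omega\times(0,\infty):x\ne0,\ u>0\}$, the distribution $\nabla\Delta u$ is locally square integrable. With the dissipation integrated over $P$, (1.2) holds with "$\le$" for every $t$.
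4. For all $\varphi\in C_c^\infty(\overline\Omega\times[0,\infty))$,
$$\int_0^\infty\!\!\int_\Omega u\varphi_t+\int_\Omega u_0\varphi(\cdot,0)+\iint_Pu^n\nabla\Delta u\cdot\nabla\varphi=0 .$$

Item 2 implies a zero contact angle away from the origin for almost all times. The test functions in item 4 need not vanish at the origin.

Let $\rho_0>0$ be small depending on $d,n$, and let $\eta>0$ be small depending on $d,n,\rho_0$. The smallness conditions will appear in the proofs. We put

$$\rho_j=16^{-j}\rho_0,\qquad L_j=|\log\rho_j|,\qquad \sigma_j=\frac1{8j^2},\qquad b=\frac3{4n},\qquad h(r)=\frac{r^b}{4},$$

and note that $\sum_{j\ge1}\sigma_j<\frac14$. Further, we set

$$\begin{aligned}f(r)&=e^{-1/r}, &\delta_j&=\exp(-\rho_j^{-5/4})&&\text{if }n=3,\\ f(r)&=r^{4/(n-2)},&\delta_j&=\rho_j^{\,a}&&\text{if }n>3 .\end{aligned}$$

Here $a=a(d,n)$ satisfies $d-2<a<\frac{6-d}{n-3}$, which is possible by (H1).

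Points have zero capacity for $d\ge2$. Hence there is a smooth $\xi:[0,1]\to[0,1]$, equal to $0$ near $r=0$ and to $1$ on $[\eta,1]$, such that

$$u_*=f+(1-f)\xi\quad\text{satisfies}\quad\|u_*'\|\le\eta/4 .$$

Note that $f\le u_*\le1$. Fix $\chi\in C_c^\infty((3,6))$ with $0\le\chi\le1$ and $\chi=1$ on $[4,5]$. For a sequence $\lambda=(\lambda_j)_{j\geq 1}$ in $[0,1]$ with $\lambda_j=1$ for $j<j_0$, define

$$U_\lambda(r)=u_*(r)\prod_{j\ge j_0}\bigl(1-(1-\lambda_j)\chi(r/\rho_j)\bigr).\tag{2.1}$$

We call the $j$-th factor the $j$-th *barrier*. It is absent if $\lambda_j=1$. The barriers act on disjoint intervals, and only the $j$-th one affects

$$Z_j=[\rho_j/2,\,32\rho_j].$$

We take $j_0$ so large that $\xi=0$ on $[0,6\rho_{j_0}]$. Then

$$|U_\lambda'|\le|u_*'|+C\,\frac{f(r)}{r}\,\mathbf 1_{\{r\le6\rho_{j_0}\}}.\tag{2.2}$$

Since $\|f/r\|<\infty$, enlarging $j_0$ gives $\|U_\lambda'\|\le\eta/2$ for all $\lambda$.

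The $k$-th derivative of the product in (2.1) is bounded by $C_kr^{-k}$. Therefore the $U_\lambda$ are bounded in a Hölder space. If $n=3$, they are bounded in every $C^k(\overline\Omega)$.

## 3. Main Results

**Theorem 3.1.** *Let (H1) be satisfied. Then there exist a radial datum $u_0$, a weak solution $u$ with this datum, and a time $T\in(0,1]$ with the following properties.*

1. *The datum is Hölder continuous, vanishes at the origin, is smooth and positive elsewhere, and is constant near $\partial\Omega$. If $n=3$, then $u_0\in C^\infty(\overline\Omega)$.*
2. *There are $r_k\to0$ and $t_k\to T$ such that*
$$u(r_k,t_k)\le r_k^{\,b},\qquad u(r,t_k)\ge\frac34\Bigl(1-\frac{\Gamma(r)}{\Gamma(r_k)}\Bigr)-\frac18\quad\text{for }r_k\le r\le1 .\tag{3.1}$$
3. *Locally uniformly in $(\overline\Omega\setminus\{0\})\times[0,\infty)$, $u$ is the limit of weak solutions $u^N$ with strictly positive data. These data converge to $u_0$ in $H^1(\Omega)\cap C(\overline\Omega)$, and in $C^\infty(\overline\Omega)$ if $n=3$. Each $u^N$ satisfies (1.3) with "$\le$".*

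**Corollary 3.2.** *We have*

$$u(x,T)\ge\tfrac58\quad\text{for all }x\ne0,\qquad\text{whereas}\qquad\liminf_{(x,t)\to(0,T)}u(x,t)=0 .$$

*No representative of $u$ is continuous at $(0,T)$, and the functions $u(\cdot,t)$ have no common modulus of continuity for $t$ near $T$. The family $(u^N)$ is not equicontinuous in any neighbourhood of $(0,T)$.*

In particular, for $n=3$, no $C^k$ norm of a strictly positive datum controls the interior modulus of continuity of entropy solutions.

## 4. Positive Approximate Solutions and Entropy Estimates

We lift the data by $\varepsilon$, remove a ball of radius $\nu$, and regularize the mobility. Let

$$m_\nu(s)=\frac{s^{n+1}}{s+\nu},\qquad G_\nu(s)=G(s)+\frac{\nu s^{1-n}}{n(n-1)} .$$

Then $G_\nu''=1/m_\nu$ and $m_\nu(s)\le s^n$, while $m_\nu(s)\ge s^n/2$ for $s\ge\nu$. Fix a smooth $\chi_0$ with values in $[0,1]$, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. On $\nu<r<1$ we consider

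$$\begin{gathered}u_t+r^{1-d}(r^{d-1}F)_r=0,\qquad F=m_\nu(u)\,p_r,\qquad p=\Delta u,\\ u_r=p_r=0\ \text{ at }r\in\{\nu,1\},\qquad u(\cdot,0)=v_0:=\varepsilon+\chi_0(r/\nu)\,U_\lambda .\end{gathered}\tag{4.1}$$

The parameters are subject to:

**(H2)** $0<\varepsilon\le\eta$ and $0<\nu\le\min\{\varepsilon^2,\nu_0\}$.

Here $\nu_0\le\eta/3$ is so small that $\|v_0'\|\le\eta$ for all $\lambda$. Such a $\nu_0$ exists because the cut-off adds at most $Cf(3\nu)\nu^{d/2-1}$ to the norm of the derivative. We write

$$D(t)=\int_\nu^1m_\nu(u)\,p_r^2\,r^{d-1}\,dr .$$

**Lemma 4.1.** *Problem (4.1) has a unique global smooth positive solution. For fixed $\varepsilon$ and $\nu$, it depends continuously on $\lambda$ in $C([0,1];C^3[\nu,1])$. Moreover,*

$$\|u_r(t)\|^2+2\int_0^tD=\|v_0'\|^2\le\eta^2,\tag{4.2}$$

$$|u(r,t)-1|\le C\eta\bigl(1+\Gamma(r)^{1/2}\bigr).\tag{4.3}$$

*Proof.* This is a one-dimensional problem with smooth coefficients. The datum is smooth, positive, and constant near both endpoints. A unique local smooth solution therefore exists, see [A]. Integration by parts gives (4.2), conservation of mass, and

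$$\int_\nu^1 G_\nu(u(t))\,r^{d-1}dr+\int_0^t\|p\|^2=\int_\nu^1 G_\nu(v_0)\,r^{d-1}dr .\tag{4.4}$$

The mean of $u$ differs from $1$ by at most $C\eta$. Also $|u(r,t)-u(1,t)|\le\eta\,\Gamma(r)^{1/2}$ by (4.2). This yields (4.3).

We continue the solution as in [BF]. By (4.2), $u(\cdot,t)$ is bounded in $C^{1/2}[\nu,1]$. Since $G_\nu(s)\ge c\nu s^{1-n}$ and $n-1\ge2$, identity (4.4) then bounds $u$ away from zero. The flux is bounded in $L^2$, so $u$ is Hölder continuous in time. Schauder estimates now give bounds for all derivatives on finite time intervals, and global existence follows. All these bounds are uniform in $\lambda$, so continuous dependence follows from compactness and uniqueness. $\square$

We require $\eta\le\frac12$ to be so small that, by (4.3),

$$u(r,t)\ge\tfrac34>2h(r)\qquad\text{for all }r\ge\rho_0,\ t\ge0.\tag{4.5}$$

By (4.2), we also have

$$\bigl|\{t\in[0,1]:D(t)\le\eta\}\bigr|\ge\tfrac34 .\tag{4.6}$$

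The total entropy of the data will not be bounded uniformly. We therefore localize (4.4).

**Lemma 4.2.** *Let $\zeta\in C^2([\nu,1];[0,1])$ be constant near both endpoints. Then, for all $t>0$,*

$$\int_0^t\|\zeta^2p\|^2\le2\int_\nu^1\zeta^4G_\nu(v_0)\,r^{d-1}dr+C\int_0^t\Bigl(\|\zeta_ru_r\|^2+\bigl\|(\zeta_r^2+|\Delta\zeta|)\,u\bigr\|^2\Bigr).$$

*Proof.* The function

$$g(s)=-G_\nu'(s)\,m_\nu(s)=\frac s{n-1}-\frac{\nu}{n(n-1)}\,\frac s{s+\nu}$$

satisfies $0\le g(s)\le s$ and $0\le g'\le1$. Let $\phi=\zeta^4$. Integrating with respect to $r^{d-1}dr$, we find

$$\frac d{dt}\int\phi\,G_\nu(u)=\int\phi u_rp_r-\int g(u)\phi_rp_r=-\int\phi p^2+\int p\bigl((g'(u)-1)\phi_ru_r+g(u)\Delta\phi\bigr).$$

All boundary terms vanish. We have $|\phi_r|\le4\zeta^2|\zeta_r|$ and $|\Delta\phi|\le C\zeta^2(\zeta_r^2+|\Delta\zeta|)$. Young's inequality and $G_\nu\ge0$ complete the proof. $\square$

We say that the scale $j\ge1$ is *resolved* if $\nu\le\min\{\delta_j,\,h(\rho_j),\,\rho_j/6\}$. In that case we put

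$$K_j(t)=\int_{3\rho_j/4}^{16\rho_j}u_{rr}^2\,dr .$$

**Corollary 4.3.** *If the scale $j$ is resolved, then*

$$\int_0^1K_j\,dt\le C\rho_j\Bigl(\min_{Z_j}v_0\Bigr)^{2-n}+C\rho_j^{-1-d}L_j .\tag{4.7}$$

*Proof.* Choose $\zeta$ supported in $Z_j$ and equal to $1$ on $[3\rho_j/4,16\rho_j]$, with $|\zeta^{(k)}|\le C\rho_j^{-k}$ for $k=1,2$. Since $v_0\ge\nu$, we have $G_\nu(v_0)\le Cv_0^{2-n}$. By (4.2) and (4.3),

$$\int_{Z_j}u_r^2\,dr\le C\rho_j^{1-d},\qquad\max_{Z_j}u^2\le C\rho_j^{2-d}L_j .$$

Insert these bounds into Lemma 4.2, divide by $\rho_j^{d-1}$, and use $u_{rr}^2\le2p^2+C\rho_j^{-2}u_r^2$ on $Z_j$. $\square$

## 5. Estimates on the Motion of the Dry Spot

### 5.1. A slope estimate

The following lemma replaces the inequalities of Bernis. If the dissipation is small, a given slope persists down to a very small height. There the profile must bend sharply in order to stay positive.

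**Lemma 5.1.** *Let $I\subset[\ell,\infty)$ be a compact interval of length $\ell$ with an endpoint $r_0$, and let $v\in C^3(I)$ be positive. Assume that $v$ decreases at the rate $\theta=|v_r(r_0)|>0$ as one moves from $r_0$ into $I$. Let $\delta\ge\nu$, and set*

$$H=v(r_0),\qquad p=\Delta v,\qquad D_I=\int_Im_\nu(v)p_r^2\,dr,\qquad W=\int_\delta^{\max\{H,\delta\}}s^{(1-n)/2}\,ds .$$

*Suppose that, with $c_0=1/100$,*

$$\max\{H,\delta\}\le c_0\theta\ell,\qquad|p(r_0)|H\le c_0\theta^2,\qquad D_IW^2\le c_0\theta^5 .\tag{5.1}$$

*Then $\theta^3\le64\,\delta\int_Iv_{rr}^2\,dr$.*

*Proof.* We use the distance $y\in[0,\ell]$ from $r_0$ as variable. If $H\le\delta$, set $y_1=0$. Otherwise, let $[0,y_1]$ be the maximal interval on which $v\ge\delta$ and $\theta/2\le-v_y\le2\theta$. In both cases $y_1\le2H/\theta\le2c_0\ell$.

Suppose that $H>\delta$. For $y\le y_1$, the Cauchy–Schwarz inequality gives

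$$|p(y)-p(0)|\le D_I^{1/2}\Bigl(\int_0^y2v^{-n}\Bigr)^{1/2}\le2D_I^{1/2}\theta^{-1/2}v(y)^{(1-n)/2}.$$

Moreover, $|v_{yy}|\le|p|+4\theta/\ell$ on this interval. Using the height as integration variable, we obtain

$$|v_y(y)^2-\theta^2|\le2|p(0)|H+4D_I^{1/2}\theta^{-1/2}W+\frac{8\theta H}{\ell}\le\bigl(10c_0+4c_0^{1/2}\bigr)\theta^2=\frac{\theta^2}2 .$$

Thus neither bound on the slope is attained, and so $v(y_1)=\delta$.

In both cases, therefore, $v(y_1)\le\delta$ and $-v_y(y_1)\ge\theta/2$. The interval $[y_1,y_1+4\delta/\theta]$ lies in $[0,\ell]$. Since $v>0$, it contains a point at which $-v_y\le\theta/4$. Hence

$$\frac\theta4\le\Bigl(\frac{4\delta}\theta\Bigr)^{1/2}\Bigl(\int_Iv_{rr}^2\,dr\Bigr)^{1/2}.\qquad\square$$

### 5.2. Times of small dissipation

For $j\ge1$, let $\mathcal T_j$ be the set of times $t\in[0,1]$ with the following two properties:

- $D(t)\le2\eta$.
- For some $\vartheta\in[1,2]$, the largest radius $R$ with $u(R,t)\le\vartheta h(R)$ exists and belongs to $[\rho_j,\rho_{j-1})$.

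We think of $R$ as the radius of the dry spot.

**Lemma 5.2.** *Let the scale $j$ be resolved, let $t\in\mathcal T_j$, and let $R$ be as above. Then*

$$u(R,t)\le R^b,\qquad u(r,t)\ge\frac34\Bigl(1-\frac{\Gamma(r)}{\Gamma(R)}\Bigr)-\frac18\quad\text{for }R\le r\le1,\tag{5.2}$$

*and*

$$K_j(t)\ge\frac{c}{\delta_j\,\rho_j^3L_j^3}.\tag{5.3}$$

*Proof.* We suppress $t$. The first inequality in (5.2) holds by definition.

*Step 1: the outer profile.* On $[R,1]$ we have $u\ge h\ge\nu$, and therefore $m_\nu(u)\ge cr^{3/4}$. It follows that

$$|p(r)-p(1)|\le C\eta^{1/2}\Bigl(\int_r^1s^{1/4-d}\,ds\Bigr)^{1/2}\le C\eta^{1/2}r^{-7/8}.$$

Fix a smooth $\zeta\ge0$ that vanishes on $[0,\frac12]$ and equals $1$ near $r=1$. Then

$$\Bigl|\int p\,\zeta\,r^{d-1}dr\Bigr|=\Bigl|\int u_r\zeta_r\,r^{d-1}dr\Bigr|\le C\eta .$$

Hence $|p(1)|\le C\eta^{1/2}$, and

$$|p(r)|\le C\eta^{1/2}r^{-7/8}\quad\text{on }[R,1].\tag{5.4}$$

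Let $q=R^{d-1}u_r(R)$. Integrating $(r^{d-1}u_r)_r=r^{d-1}p$ twice gives, for small $\eta$,

$$\bigl|u(r)-u(R)-q\bigl(\Gamma(R)-\Gamma(r)\bigr)\bigr|\le C\eta^{1/2}\le\tfrac18\quad\text{on }[R,1].\tag{5.5}$$

For small $\rho_0$ and $\eta$, we have $u(R)\le\frac1{16}$ and $u(1)\ge\frac{15}{16}$. Taking $r=1$ in (5.5), we obtain $q\Gamma(R)\ge\frac34$. Now (5.5) implies (5.2). In addition,

$$\theta:=u_r(R)\ge\frac3{4R^{d-1}\Gamma(R)}\ge\frac c{\rho_jL_j}.$$

*Step 2: the edge of the spot.* We apply Lemma 5.1 with $r_0=R$, $I=[3R/4,R]$ and $\delta=\delta_j$. Here $\theta\ell\ge c/L_j$, while $H\le C\rho_j^b$ and $\delta_j$ are bounded by positive powers of $\rho_j$. By (5.4), $|p(R)|H\le C\rho_j^{-7/8}$. Thus the first two conditions in (5.1) hold if $\rho_0$ is small.

For the third condition, note that $D_I\le C\rho_j^{1-d}$. Consequently,

$$D_IW^2\le\begin{cases}C\rho_j^{1-d}\,|\log\delta_j|^2\le C\rho_j^{-9/2}&\text{if }n=3,\\[2pt] C\rho_j^{1-d}\,\delta_j^{3-n}=C\rho_j^{1-d-a(n-3)}&\text{if }n>3 .\end{cases}$$

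Both exponents of $\rho_j$ are larger than $-5$, whereas $\theta^5\ge c\rho_j^{-5}L_j^{-5}$. So (5.1) holds for small $\rho_0$, and Lemma 5.1 yields (5.3). $\square$

Without a barrier, the spot spends little time of this kind at the scale $j$. This is true whatever the other barriers are.

**Lemma 5.3.** *If the scale $j$ is resolved and $\lambda_j=1$, then $\mathcal T_j$ has outer measure less than $\sigma_j$.*

*Proof.* We have $v_0\ge f(\rho_j/2)$ on $Z_j$. By (4.7), (5.3) and Chebyshev's inequality, the outer measure is at most

$$C\delta_j\rho_j^3L_j^3\bigl(\rho_jf(\rho_j/2)^{2-n}+\rho_j^{-1-d}L_j\bigr).$$

For $n=3$, the factor $\delta_j=\exp(-\rho_j^{-5/4})$ dominates $1/f(\rho_j/2)=\exp(2/\rho_j)$ and all powers of $\rho_j$. For $n>3$, the expression is at most $C\rho_j^{a+2-d}L_j^4$, and $a>d-2$.

In both cases the bound is at most $C\rho_j^\alpha$ for some $\alpha=\alpha(d,n)>0$. If $\rho_0$ is small, this is less than $\sigma_j$ for every $j\ge1$. $\square$

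From now on, $\rho_0$, $\eta$, $u_*$ and $j_0$ are fixed.

### 5.3. Thin barriers persist

**Lemma 5.4.** *For each $j\ge j_0$ there is $\mu_j\in(0,\frac12]$, independent of $\varepsilon$, $\nu$ and $\lambda$, with the following property. If the scale $j$ is resolved and $\varepsilon+\lambda_j\le\mu_j$, then*

$$\min_{[4\rho_j,\,5\rho_j]}u(\cdot,t)\le h(\rho_j)\qquad\text{for all }t\in[0,1].$$

*Proof.* In this proof, constants may depend on $j$, but not on $\varepsilon,\nu,\lambda$. We write

$$\rho=\rho_j,\qquad B=[4\rho,5\rho],\qquad\mu=\varepsilon+\lambda_j,\qquad\Lambda=|\log\mu|,$$

and assume that $\mu$ is small. We have $v_0\le\mu$ on $B$ and $v_0\ge c\mu$ on $Z_j$. By (4.2), (4.3) and (4.7), there is a constant $A\ge1$ such that

$$u\le A\ \text{ on }Z_j,\qquad\int_0^1D\le C,\qquad\int_0^1K_j\le C\mu^{2-n}.\tag{5.6}$$

*Step 1: a bound for the slope.* Let $\Theta(t)=1+\max_B|u_r(\cdot,t)|$. We claim that, for every $\delta\in[\nu,1]$,

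$$\Theta\le C\Bigl(1+(DW_\delta^2)^{1/5}+(\delta K_j)^{1/3}\Bigr),\qquad W_\delta=\int_\delta^As^{(1-n)/2}\,ds .\tag{5.7}$$

Let $w(r)=(r-3\rho)(6\rho-r)$, and let $S$ be the maximum of $w|u_r|$ over $[3\rho,6\rho]$. Since $\Theta\le1+CS$, we may assume that $S$ exceeds a large constant. The maximum is then attained at an interior point $r_0$. Put $\theta=|u_r(r_0)|$, and let $\ell$ be the distance from $r_0$ to $\{3\rho,6\rho\}$. Then $S\le C\theta\ell\le C\theta$.

At $r_0$ we have $u_{rr}=-u_rw_r/w$, and hence $|p(r_0)|\le3\theta/\ell$. Let $I\subset[3\rho,6\rho]$ be the interval of length $\ell$ that starts at $r_0$ and points in the direction in which $u$ decreases. Since $\theta\ell$ is large and $u(r_0)\le A$, the first two conditions in (5.1) hold. Either the third condition fails, so that $\theta^5\le CDW_\delta^2$, or Lemma 5.1 gives $\theta^3\le64\delta K_j$. This proves (5.7).

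Recall that $\nu\le\mu^2$. If $n=3$, we choose $\delta=\mu$. If $3<n\le4$, we choose $\delta=\mu^{5/4}$ and use $\frac13(\frac54+2-n)\ge-\frac{n-3}4$. Together with (5.6), we obtain

$$\int_0^1\Theta\,dt\le C\Lambda^{2/5}\quad(n=3),\qquad\quad\|\Theta\|_{L^3(0,1)}\le C\mu^{-(n-3)/4}\quad(3<n\le4).\tag{5.8}$$

*Step 2: mass labels.* Let $V(r,t)=\int_\nu^ru(s,t)s^{d-1}ds$ and $z_*=V(9\rho/2,0)$. The initial mass on either side of $B$ is at least $c$. For $|z|\le c$ we can therefore define $X(z,t)$ by

$$V(X(z,t),t)=z_*+z .$$

Since $V_t=-r^{d-1}F$, we have $X_t=F/u$. Changing variables from $z$ to $r$ and using $m_\nu(u)\le u^n$, we find

$$\int X_t^2\;u(X,t)^{1-n}\,dz\le D(t).\tag{5.9}$$

For $z>0$, let $B_z(t)=B\cap[X(-z,t),X(z,t)]$, and let $\mathcal L(z,t)$ be its length. The initial mass in $B$ is at most $\mu$, so

$$\mathcal L(z,0)=\rho\qquad\text{for }z\ge\mu .$$

The interval $B_z(t)$ carries mass at most $2z$. Suppose that $\mathcal L(z,t)\ge\rho/2$, and let $H$ be the maximum of $u$ on $B_z(t)$. Then $u\ge H/2$ on a subinterval of length $c\min\{1,H/\Theta\}$. By the $C^{1/2}$ bound from (4.2), the same holds on a subinterval of length $c\min\{1,H^2\}$. Comparing with the mass, we conclude that

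$$\mathcal L(z,t)\ge\rho/2\quad\Longrightarrow\quad\max_{B_z(t)}u\le\mathcal H(z,t):=C\min\bigl\{(\Theta z)^{1/2},\,z^{1/3}\bigr\}.\tag{5.10}$$

*Step 3: averaging over the labels.* Let $z_1=\mu^{1/2}$ if $n=3$, and $z_1=2\mu$ if $n>3$. With $\beta(s)=\min\{1,\,2(\rho-s)/\rho\}$, define

$$Y(t)=\int_\mu^{z_1}\beta\bigl(\mathcal L(z,t)\bigr)\frac{dz}z .$$

This function is Lipschitz continuous, and $Y(0)=0$. The integrand varies in time only where $\mathcal L\ge\rho/2$, and only through those endpoints $X(\pm z,t)$ that lie in $B$. Hence (5.9), (5.10) and the Cauchy–Schwarz inequality give

$$|Y'(t)|\le CD(t)^{1/2}\Bigl(\int_\mu^{z_1}\mathcal H(z,t)^{n-1}\frac{dz}{z^2}\Bigr)^{1/2}.$$

We integrate in time and use (5.6) and (5.8). For all $t\in[0,1]$, this yields

$$Y(t)\le\begin{cases}C\bigl(\Lambda\int_0^1\Theta\bigr)^{1/2}\le C\Lambda^{7/10}&\text{if }n=3,\\[3pt] C\bigl(\mu^{(n-3)/2}\int_0^1\Theta^{(n-1)/2}\bigr)^{1/2}\le C\mu^{(n-3)(5-n)/16}&\text{if }3<n\le4,\\[3pt] C\mu^{(n-4)/6}&\text{if }n>4 .\end{cases}$$

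On the other hand, $\log(z_1/\mu)$ equals $\Lambda/2$ if $n=3$, and $\log2$ otherwise. For small $\mu$, we therefore have $Y(t)<\log(z_1/\mu)$ on $[0,1]$.

Since $\beta=1$ on $[0,\rho/2]$, for each $t$ there is some $z\le z_1$ with $\mathcal L(z,t)>\rho/2$. It follows that $\min_Bu(\cdot,t)\le Cz_1$. This is at most $h(\rho)$ if $\mu$ is small. $\square$

## 6. Convergence of Approximate Solutions

### 6.1. Choice of the barriers

Let $\lambda_j^-=\mu_j/2$. For $N\ge j_0$, let $\mathcal Q_N$ be the set of sequences $\lambda$ with $\lambda_j\in[\lambda_j^-,1]$ for $j_0\le j\le N$ and $\lambda_j=1$ otherwise. Put

$$\varepsilon_N=\min\{\eta,\ 1/N,\ \lambda_{j_0}^-,\dots,\lambda_N^-\}.$$

**Proposition 6.1.** *Let $\varepsilon=\varepsilon_N$, and let $\nu$ satisfy (H2) and resolve the scales $1,\dots,N$. Then there is $\lambda\in\mathcal Q_N$ such that $\mathcal T_j\ne\emptyset$ for all $j_0\le j\le N$.*

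*Proof.* Let $\gamma(s)=\max\{0,\min\{1,2-s\}\}$. For $0\le j\le N$, define

$$a_j(t)=\min_{\rho_j\le r\le1}\frac{u(r,t)}{h(r)},\qquad\Phi_j(\lambda)=\int_0^1\gamma\bigl(D(t)/\eta\bigr)\,\gamma\bigl(a_j(t)\bigr)\,dt .$$

By Lemma 4.1, each $\Phi_j$ is continuous on $\mathcal Q_N$. By (4.5), $\Phi_0=0$. Set $\tau_j=\Phi_j-\Phi_{j-1}$ for $j\ge1$.

The integrand of $\tau_j$ takes values in $[0,1]$. Where it is positive, we have $D(t)<2\eta$. There, the number $\vartheta=\max\{a_j(t),1\}$ also satisfies $\vartheta<2$ and $a_j(t)\le\vartheta<a_{j-1}(t)$. The integrand therefore vanishes outside $\mathcal T_j$, and Lemma 5.3 shows that

$$\lambda_j=1\quad\Longrightarrow\quad\tau_j(\lambda)<\sigma_j .\tag{6.1}$$

Consider the continuous map of the cube $\mathcal Q_N$ into itself given by

$$\lambda_j\longmapsto\max\bigl\{\lambda_j^-,\ \min\{1,\ \lambda_j+\tau_j(\lambda)-\sigma_j\}\bigr\},\qquad j_0\le j\le N .$$

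By Brouwer's theorem, it has a fixed point $\lambda$.

If $\tau_j>\sigma_j$ for some $j\le N$, then $\lambda_j=1$, which contradicts (6.1). Hence $\tau_j\le\sigma_j$ for all $j\le N$. In particular, $\Phi_j\le\frac14$ for all $j\le N$.

If $\tau_j<\sigma_j$ for some $j_0\le j\le N$, then $\lambda_j=\lambda_j^-$, and so $\varepsilon+\lambda_j\le\mu_j$. Lemma 5.4 gives $a_j(t)\le1$ for all $t\in[0,1]$. By (4.6), this implies $\Phi_j\ge\frac34$, a contradiction.

Thus $\tau_j=\sigma_j>0$ for $j_0\le j\le N$, and $\mathcal T_j$ is not empty. $\square$

### 6.2. Passage to the limit

**Lemma 6.2.** *Let $u_k$ solve (4.1) with parameters $(\varepsilon_k,\nu_k,\lambda^k)$ satisfying (H2). Assume that $\nu_k\to0$, that $\varepsilon_k\to\varepsilon\ge0$, and that $\lambda_j^k\to\lambda_j>0$ for every $j$. Then a subsequence converges, locally uniformly in $(0,1]\times[0,\infty)$, to a weak solution $u$ with datum $U_\lambda+\varepsilon$. If $\varepsilon>0$, then $u$ satisfies (1.3) with "$\le$".*

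*Proof.* Extend the initial data by the constant $\varepsilon_k$ to $r<\nu_k$. By (2.2) and dominated convergence, they converge to $U_\lambda+\varepsilon$ in $H^1(\Omega)$.

*Compactness.* On each interval $[r_1,1]$ with $r_1>0$, the functions $u_k(\cdot,t)$ are bounded in $C^{1/2}$. The fluxes $F_k$ are bounded in $L^2$ in space and time. As in [BF, Lemma 2.1], this gives a uniform $C^{1/8}$ bound in time. A subsequence therefore converges locally uniformly to some $u\ge0$. By (4.2) and (4.3), $u\in L^\infty(0,\infty;H^1(\Omega))$, since a point is removable for $H^1$.

*Second derivatives.* Only finitely many barriers meet $[r_1/2,1]$, and their parameters have positive limits. The initial data are thus bounded away from zero there. Lemma 4.2 bounds $u_k$ in $L^2(0,T;H^2(r_1,1))$. This gives item 2 of Definition 2.1.

*The flux.* On compact subsets of $P$, the mobilities $m_{\nu_k}(u_k)$ converge uniformly to $u^n>0$. Hence $(\Delta u_k)_r\rightharpoonup(\Delta u)_r$ in $L^2$ on such sets. Item 3 follows from (4.2) by lower semicontinuity.

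For a measurable set $S\subset\{\nu_k<|x|<1\}\times(0,T)$, (4.2) implies

$$\iint_S|F_k|\le C\Bigl(\iint_Su_k^n\Bigr)^{1/2}.$$

By (4.3), $u_k^n\le C(1+\Gamma^{1/2})^n$, and this function is integrable over $\Omega$ by (H1). Consequently, the fluxes are uniformly integrable, and their integrals over $\{u=0\}$ tend to zero. Extended by zero, they converge weakly in $L^1(\Omega\times(0,T))$ to $\mathbf 1_P\,u^n(\Delta u)_r$. Since $F_k=0$ at $r=\nu_k$ and at $r=1$, we may test (4.1) with any $\varphi$ as in item 4 and pass to the limit.

*Entropy.* If $\varepsilon>0$, the right-hand side of (4.4) converges to the entropy of $U_\lambda+\varepsilon$. The boundary conditions give

$$\|p\|^2=\|u_{rr}\|^2+(d-1)\|u_r/r\|^2$$

for the approximate solutions, so the limit belongs to $L^2(0,T;H^2(\Omega))$. The entropy inequality follows from (4.4) by Fatou's lemma and lower semicontinuity. $\square$

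### 6.3. Proof of the main results

*Proof of Theorem 3.1.* Fix $N\ge j_0$. For small $\nu$, let $u^{N,\nu}$ be the solution of (4.1) with $\varepsilon=\varepsilon_N$ and with the parameter $\lambda^{N,\nu}\in\mathcal Q_N$ from Proposition 6.1.

Along a sequence $\nu\to0$, we have $\lambda^{N,\nu}\to\lambda^N\in\mathcal Q_N$. By Lemma 6.2, we may assume that $u^{N,\nu}$ converges to a weak solution $u^N$. It has the strictly positive datum $U_{\lambda^N}+\varepsilon_N$ and satisfies the entropy inequality. Choose $\nu_N$ from this sequence such that

$$|u^{N,\nu_N}-u^N|\le\tfrac1N\ \text{ on }[\tfrac1N,1]\times[0,N],\qquad\max_j|\lambda_j^{N,\nu_N}-\lambda_j^N|\le\tfrac1N .$$

Now let $N\to\infty$. Along a subsequence, $\lambda_j^N\to\lambda_j\in[\lambda_j^-,1]$ for every $j\ge j_0$. Put $u_0=U_\lambda$. Since all $\lambda_j$ are positive, $u_0$ has the properties in item 1. By Lemma 6.2, a further subsequence of $u^{N,\nu_N}$ converges to a weak solution $u$ with datum $u_0$, and so does $u^N$. The convergence of the data follows from (2.2) and the uniform bounds at the end of Section 2. This proves item 3.

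Fix $j\ge j_0$. For every $N\ge j$, Proposition 6.1 and Lemma 5.2 provide a point

$$(R,t)\in[\rho_j,\rho_{j-1}]\times[0,1]$$

at which $u^{N,\nu_N}$ satisfies (5.2). Let $(r_j,t_j)$ be an accumulation point of these points. The convergence is uniform on $[\rho_j,1]\times[0,1]$, so $u$ satisfies (3.1) at $(r_j,t_j)$. Along a subsequence, $t_j\to T\in[0,1]$. We relabel this subsequence as $(r_k,t_k)$.

It remains to show that $T>0$. Since $d\ge2$, we have $\Gamma(r_k)\to\infty$. For fixed $r>0$, (3.1) and the continuity of $u$ away from the origin give

$$u(r,T)\ge\tfrac58 .\tag{6.2}$$

As $u_0(r)\to0$ for $r\to0$, this excludes $T=0$. $\square$

*Proof of Corollary 3.2.* The first assertion follows from (6.2) and (3.1). Since $u$ is continuous away from the origin, it cannot be changed on a null set so as to become continuous at $(0,T)$.

We have $\Gamma(\sqrt r)\le\frac12\Gamma(r)$ for $0<r<1$. Hence (3.1) gives

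$$u(\sqrt{r_k},t_k)-u(r_k,t_k)\ge\tfrac14-r_k^{\,b}.$$

This rules out a common spatial modulus of continuity near $T$. For fixed $k$, the values of $u^N$ at these two points converge to those of $u$. Therefore the family $(u^N)$ is not equicontinuous near $(0,T)$. $\square$

**Concluding remarks.** For planar films, the restriction $n<3$ in the regularity theorem of [CFM, GGU] cannot be removed: continuity fails for every $n\ge3$, and at $n=3$ it fails for $C^\infty$ data.

The result has the following limits. The datum is obtained from a fixed-point argument and is not explicit, and we do not claim that its weak solution is unique. It satisfies $\int_\Omega u_0^{2-n}=\infty$. Thus the theorem does not exclude continuity for data of finite entropy, although it excludes estimates that are independent of the entropy. Our method does not decide continuity for $d=3$ when $n<3$ or $n\ge6$, nor whether solutions from smooth data can become unbounded.
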